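\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Order-Optimal Codes of Distance Three\\ in the Block Permutation Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of magnitude of the largest code in $S_n$ with minimum distance three in the block permutation metric. These are the codes whose words can be reassembled after being cut at two arbitrary places. Previous bounds placed the optimal size between order $n!\log n/n^2$ and $(n-1)!$. We construct codes of size at least $(n-1)!/3$, and prove that no code is larger than $n!/(2n-2)$. The optimal redundancy is therefore $\log_2 n+O(1)$, half of what the Gilbert--Varshamov bound provides. The construction ties the two ends of a word together, which turns every remaining confusion into a conjugation by a transposition, and a single sign detects that conjugation. We also give an explicit version and a linear-time decoder. Finally, we show that an additive checksum separating all permutations at distance at most two needs $\Omega(n^2)$ values.
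\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{ermutation} codes store information in the order of a set of distinct symbols, as in the rank-modulation scheme for flash memories \cite{JMSB}. The appropriate metric depends on how that order may be disturbed. Adjacent swaps lead to the Kendall $\tau$-metric \cite{JSB}, and displacements of single symbols lead to the Ulam metric \cite{FSM}.

Chee and Vu \cite{CV} studied errors which move entire segments of a word. To handle such errors, Yang, Schoeny and Dolecek \cite{YSD} introduced the \emph{block permutation metric}, which counts the cuts needed to rearrange one permutation into another. A code has minimum distance $d$ in this metric precisely when every codeword can be recovered from the unordered pieces left by at most $d-1$ cuts. The corresponding task for binary strings is that of break-resilient coding \cite{WSR}.

Let $C_B(n,d)$ be the largest size of a code in $S_n$ with minimum distance at least $d$. Sphere-packing and Gilbert--Varshamov bounds were given in \cite{YSD}. Xu, Zhang and Ge \cite{XZG} studied $C_B(n,d)$ further, and improved the latter bound by a factor of order $\log n$ for fixed $d$. It is easy to see that $C_B(n,2)=(n-1)!$. For the next distance, the best bounds known to us are
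\begin{equation}\label{eq:known}
\Omega\!\left(\frac{n!\log n}{n^2}\right)\le C_B(n,3)\le (n-1)!,
\end{equation}
and they are a factor of order $n/\log n$ apart.

In this work we settle the order of magnitude of $C_B(n,3)$. We show that for all $n\ge3$,
\begin{equation}\label{eq:main}
\frac{(n-1)!}{3}\le C_B(n,3)\le\frac{n!}{2(n-1)},
\end{equation}
and that $1/3$ may be replaced by $0.351$ when $n\ge8$. Thus, protection against one cut costs $\log_2 n$ bits, and protection against a second cut costs at most $\log_2 3$ bits more. We do not determine the leading constant.

Section~\ref{sec:prel} fixes notation and lists the pairs of words which a code must separate. Section~\ref{sec:aux} defines a sign for permutations with a distinguished fixed point. We use it in Section~\ref{sec:const} to construct the codes, whose size we then compare with a new upper bound. Section~\ref{sec:dec} describes the decoder, and Section~\ref{sec:sums} treats additive checksums. Section~\ref{sec:conc} closes with the questions that remain.

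\section{Preliminaries}\label{sec:prel}

Throughout, $n\ge3$, and $S_n$ is the group of permutations of $[n]=\{1,\dots,n\}$, with $(\sigma\tau)(i)=\sigma(\tau(i))$. We identify $\pi\in S_n$ with the \emph{word} $[\pi(1),\dots,\pi(n)]$, and write cycles in round brackets. Fixed points count as cycles of length one.

We need two facts about the sign of a word. Exchanging two entries reverses it. Cyclically rotating a segment of odd length preserves it, since a cycle of odd length is an even permutation.

The set of \emph{adjacencies} of $\pi$ is
\[
A(\pi)=\{(\pi(i),\pi(i+1)) : 1\le i<n\},
\]
and the \emph{block permutation distance} is
\[
d_B(\pi,\pi')=|A(\pi)\setminus A(\pi')|.
\]
The \emph{redundancy} of a code $C\subseteq S_n$ is $\log_2(n!/|C|)$. The letters $X,Y,Z$ stand for strings, and $XYZ$ is their concatenation.

\begin{lemma}\label{lem:close}
Distinct $\pi,\pi'\in S_n$ satisfy $d_B(\pi,\pi')\le2$ if and only if $\pi=XYZ$, with $X$ and $Z$ non-empty, and one of the following holds:
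\begin{enumerate}
\item $Y$ is non-empty, and $\pi'=XZY$ or $\pi'=YXZ$.
\item $\pi'=ZYX$, where $Y$ may be empty.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Each of these rearrangements destroys at most two adjacencies. Conversely, cut $\pi$ at the adjacencies missing from $\pi'$. Every resulting piece is a segment of $\pi'$, and no piece is followed in $\pi'$ by the piece which follows it in $\pi$. With two pieces $X,Z$, this leaves $\pi'=ZX$. With three pieces $X,Y,Z$, it leaves $XZY$, $YXZ$ and $ZYX$.
\end{IEEEproof}

Finally, the \emph{successor cycle} of $\pi$ is
\[
s_\pi=(\pi(1),\pi(2),\dots,\pi(n))\in S_n.
\]
It maps each symbol of the word to the next, and the last symbol to the first.

\section{Auxiliary Construction}\label{sec:aux}

A \emph{pointed permutation} is a pair $(\tau,\ell)$ with $\tau\in S_n$ and $\tau(\ell)=\ell$. For $a\ne\ell$, conjugating $\tau$ by the transposition $(a,\ell)$ gives a permutation which fixes $a$. In this section we find a large set of pointed permutations, together with a sign on that set which every such step reverses.

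The cycles of $\tau$ other than $(\ell)$ are called \emph{ordinary}. An ordinary cycle is \emph{high} if all of its entries exceed $\ell$. We say that $(\tau,\ell)$ is \emph{admissible} if the lengths of its high cycles are odd and pairwise distinct. In particular, a pointed permutation with no high cycles is admissible.

We associate a word $w(\tau,\ell)\in S_n$ with $(\tau,\ell)$ as follows. Write each ordinary cycle starting from its least entry. List these cycles by increasing length, and those of equal length by increasing least entry. Erase the brackets, and append $\ell$. Then define
\[
\sgn(\tau,\ell)=\sgn w(\tau,\ell).
\]
Note that this is not the sign of $\tau$, which conjugation leaves unchanged.

Two classical notions are combined here. Reading a canonical cycle notation as a word is the device of Foata's fundamental transformation \cite[Sec.~1.3]{Sta}. Having distinct odd cycle lengths is the criterion for a conjugacy class to split in the alternating group \cite[Ch.~1]{JK}. We impose that criterion only on the high cycles, since each of the others is held in place by its least entry.

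\begin{lemma}\label{lem:sign}
Let $(\tau,\ell)$ and $(\tau',a)$ be admissible, where $a\ne\ell$ and $\tau'=(a,\ell)\,\tau\,(a,\ell)$. Then
\[
\sgn(\tau',a)=-\sgn(\tau,\ell).
\]
\end{lemma}
\begin{IEEEproof}
The hypothesis is symmetric in the two pairs, so we may assume $a<\ell$. Let $c$ be the cycle of $\tau$ containing $a$, and let $c'$ be obtained from it by writing $\ell$ in place of $a$. The ordinary cycles of $(\tau',a)$ are those of $(\tau,\ell)$, with $c'$ replacing $c$.

\textbf{Case 1:} $\min c<a$. Then $c$ and $c'$ have the same length and the same least entry. They therefore occupy the same segment of their respective words, and start from the same entry. Hence $w(\tau',a)$ is $w(\tau,\ell)$ with $a$ and $\ell$ exchanged.

\textbf{Case 2:} $\min c=a$. Every entry of $c'$ exceeds $a$, so $c'$ is a high cycle of $(\tau',a)$. By admissibility its length $r$ is odd, and every other ordinary cycle of length $r$ has an entry smaller than $a$. Thus $c$ and $c'$ are each listed last among the ordinary cycles of length $r$, and again they occupy the same segment. Hence $w(\tau',a)$ is obtained from $w(\tau,\ell)$ by exchanging $a$ and $\ell$, and then rotating a segment of odd length.

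In both cases the sign is reversed.
\end{IEEEproof}

\begin{example}\label{ex:aux}
Let $n=5$, $\tau=(1)(2)(3,4,5)$ and $\ell=1$. The high cycles have lengths $1$ and $3$, so $(\tau,1)$ is admissible, and $w(\tau,1)=[2,3,4,5,1]$ is even. Conjugating by $(1,3)$ gives $\tau'=(3)(2)(1,4,5)$. The pair $(\tau',3)$ has no high cycles, and $w(\tau',3)=[2,1,4,5,3]$ is odd.
\end{example}

There are $n\cdot(n-1)!=n!$ pointed permutations, and we next show that at least two thirds of them are admissible. Let $p_m$ be the proportion of permutations in $S_m$ whose cycle lengths are odd and distinct, with $p_0=1$, and set
\[
\kappa_n=\sum_{m=0}^{n-2}\frac{p_m}{(m+1)(m+2)}.
\]
Since $(p_0,\dots,p_6)=(1,1,0,\frac13,\frac13,\frac15,\frac15)$, we have
\begin{equation}\label{eq:kappa}
\kappa_n\ge\frac23\quad(n\ge3),\qquad
\kappa_n\ge\frac{253}{360}\quad(n\ge8).
\end{equation}

\begin{lemma}\label{lem:count}
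There are at least $\kappa_n\, n!$ admissible pointed permutations.
\end{lemma}
\begin{IEEEproof}
We first claim that a set of size $M\ge1$ has exactly $k(M-1)!$ permutations in which every cycle meets a given subset of size $k$. This is clear for $k=0$. Otherwise, choose a permutation of the subset, and insert the other elements one at a time, in a fixed order, each immediately after an element already in a cycle. Every permutation of the required kind arises exactly once, and the number of choices is
\[
k!\prod_{j=k}^{M-1}j=k(M-1)!.
\]

Now fix $0\le m\le n-2$, and count the admissible pairs $(\tau,\ell)$ whose high cycles contain $m$ symbols in total. Given $\ell$, these cycles can be chosen in $\binom{n-\ell}{m}m!\,p_m$ ways. Every cycle on the remaining $n-1-m$ symbols must meet $[\ell-1]$, which leaves $(\ell-1)(n-m-2)!$ choices. Classifying the $(m+2)$-subsets of $[n]$ by their second smallest element gives
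\[
\sum_{\ell=1}^n(\ell-1)\binom{n-\ell}{m}=\binom{n}{m+2}.
\]
The number of these pairs is therefore
\[
\binom{n}{m+2}\,m!\,p_m\,(n-m-2)!=\frac{n!\,p_m}{(m+1)(m+2)},
\]
and summing over $m$ completes the proof.
\end{IEEEproof}

\section{Code Construction}\label{sec:const}

\subsection{Main code construction}

Every rearrangement in Lemma~\ref{lem:close} changes the first symbol or the last one. Prescribing both symbols therefore gives a code of distance three, at a cost of about $2\log_2 n$ bits. We instead prescribe only a bijection between them.

\begin{construction}\label{con:main}
Let $\varphi\in S_n$ and $\varepsilon\in\{+1,-1\}$. For $\pi\in S_n$ write
\[
\tau_\pi=\varphi\, s_\pi .
\]
The code $C(\varphi,\varepsilon)$ consists of all $\pi\in S_n$ such that:
\begin{enumerate}
\item[(a)] $\varphi(\pi(1))=\pi(n)$, that is, $\tau_\pi$ fixes $\pi(n)$.
\item[(b)] The pair $(\tau_\pi,\pi(n))$ is admissible.
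\item[(c)] $\sgn(\tau_\pi,\pi(n))=\varepsilon$.
\end{enumerate}
\end{construction}

The product of a successor cycle with a fixed long cycle is a familiar object in the study of genome rearrangements \cite{BP,DL}. The property we need is that, under condition (a), exchanging the two outer pieces of a word merely relabels $\tau_\pi$.

\begin{lemma}\label{lem:conj}
Let $\pi=XYZ$ and $\pi'=ZYX$, with $X$ and $Z$ non-empty, both satisfy condition (a). Denote $\ell=\pi(n)$ and $a=\pi'(n)$. Then $a\ne\ell$, and
\[
\tau_{\pi'}=(a,\ell)\,\tau_\pi\,(a,\ell).
\]
\end{lemma}
\begin{IEEEproof}
The symbols $a$ and $\ell$ are the last symbols of $X$ and $Z$, respectively, so they are distinct. Let $x$ and $z$ be the first symbols of $X$ and $Z$. Condition (a) for the two words reads
\[
\varphi(x)=\ell,\qquad \varphi(z)=a.
\]

If $Y$ is empty, then $s_{\pi'}=s_\pi$, and this cycle maps $a$ to $z$ and $\ell$ to $x$. Thus $\tau_{\pi'}=\tau_\pi$ fixes both $a$ and $\ell$, and the claim holds.

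Otherwise, let $y$ and $b$ be the first and last symbols of $Y$, which may coincide. The two successor cycles agree outside $\{a,b,\ell\}$, and on that set they act by
\begin{align*}
s_\pi&:\quad a\mapsto y,\quad b\mapsto z,\quad \ell\mapsto x,\\
s_{\pi'}&:\quad \ell\mapsto y,\quad b\mapsto x,\quad a\mapsto z.
\end{align*}
Applying $\varphi$, we obtain
\begin{align*}
\tau_\pi&:\quad a\mapsto\varphi(y),\quad b\mapsto a,\quad \ell\mapsto\ell,\\
\tau_{\pi'}&:\quad \ell\mapsto\varphi(y),\quad b\mapsto\ell,\quad a\mapsto a.
\end{align*}
Since $y\notin\{x,z\}$, we have $\varphi(y)\notin\{a,\ell\}$. The second line is therefore the first with $a$ and $\ell$ exchanged. Every symbol outside $\{a,b,\ell\}$ has the same image under $\tau_\pi$ and $\tau_{\pi'}$, and that image is neither $a$ nor $\ell$. This proves the identity.
\end{IEEEproof}

\begin{theorem}\label{thm:dist}
For all $\varphi$ and $\varepsilon$, any two distinct words of $C(\varphi,\varepsilon)$ are at distance at least $3$.
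\end{theorem}
\begin{IEEEproof}
Suppose that distinct $\pi,\pi'\in C(\varphi,\varepsilon)$ satisfy $d_B(\pi,\pi')\le2$, and apply Lemma~\ref{lem:close}.

\textbf{Case 1:} $\pi'=XZY$ or $\pi'=YXZ$, with all three pieces non-empty. The two words then agree at one end and differ at the other. This contradicts (a), because $\varphi$ is a bijection.

\textbf{Case 2:} $\pi'=ZYX$. By Lemma~\ref{lem:conj} and (b), the pairs $(\tau_\pi,\pi(n))$ and $(\tau_{\pi'},\pi'(n))$ satisfy the hypotheses of Lemma~\ref{lem:sign}. Their signs are therefore opposite, which contradicts (c).
\end{IEEEproof}

\subsection{Code-size analysis and comparison}

We begin by averaging over the parameters of the construction.

\begin{theorem}\label{thm:size}
There exist $\varphi$ and $\varepsilon$ for which
\[
|C(\varphi,\varepsilon)|\ge\frac{\kappa_n}{2}\,(n-1)!.
\]
\end{theorem}
\begin{IEEEproof}
Take an admissible pair $(\tau,\ell)$, and any of the $(n-1)!$ words $\pi$ ending in $\ell$. Exactly one $\varphi$ satisfies $\varphi s_\pi=\tau$, and then $\pi\in C(\varphi,\varepsilon)$ for exactly one $\varepsilon$. Every triple $(\pi,\varphi,\varepsilon)$ with $\pi\in C(\varphi,\varepsilon)$ arises once in this way. By Lemma~\ref{lem:count},
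\[
\sum_{\varphi,\varepsilon}|C(\varphi,\varepsilon)|\ge\kappa_n\, n!\,(n-1)!,
\]
and the sum has $2\cdot n!$ terms.
\end{IEEEproof}

At the price of a smaller constant, no search for $\varphi$ is needed. The next theorem applies, for instance, to the cyclic shift $\varphi(x)\equiv x-1\pmod n$.

\begin{theorem}\label{thm:explicit}
If $\varphi$ has no fixed points, then the larger of $C(\varphi,+1)$ and $C(\varphi,-1)$ has at least
\[
\frac{(n-2)\,(n-2)!}{2e}
\]
codewords.
\end{theorem}
\begin{IEEEproof}
Let $N=n-2$, fix $0\le k<N$, and let $\ell=n-k$. Since $\varphi^{-1}(\ell)\ne\ell$, exactly $N!$ words end in $\ell$ and satisfy (a). We bound the number of these words for which $(\tau_\pi,\ell)$ has a high cycle.

For $1\le m\le k$, there are $\frac{k!}{m(k-m)!}$ cycles of length $m$ on the symbols exceeding $\ell$. If such a cycle $c$ belongs to $\tau_\pi$, then $A(\pi)$ contains the $m$ pairs $(u,\varphi^{-1}(c(u)))$, where $u$ runs over the entries of $c$. If these pairs occur together in some word, they join the symbols into $n-m\ge3$ prescribed pieces. The first and last pieces are determined by $\ell$, so at most $(N-m)!$ of our words contain all of the pairs. The proportion of words having a high cycle is thus at most
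\[
\sum_{m=1}^k\frac{k!\,(N-m)!}{m\,(k-m)!\,N!}
\le\sum_{m\ge1}\frac{(k/N)^m}{m}
=-\ln\Bigl(1-\frac kN\Bigr).
\]

All of the other words satisfy (b). The function
\[
g(u)=\max\{0,\,1+\ln(1-u)\}
\]
is non-increasing on $[0,1)$, and its integral there is $1/e$. Hence
\[
|C(\varphi,+1)|+|C(\varphi,-1)|
\ge N!\sum_{k=0}^{N-1}g\Bigl(\frac kN\Bigr)\ge\frac{N\cdot N!}{e},
\]
as required.
\end{IEEEproof}

We turn to the converse. A ball of radius one consists of the $n$ rotations of a word, which gives the upper bound in \eqref{eq:known}. There are, however, sets of diameter two which are almost twice as large, and we apply Delsarte's code--anticode argument \cite{Del} to them.

\begin{theorem}\label{thm:upper}
For all $n\ge3$,
\[
C_B(n,3)\le\frac{n!}{2(n-1)}.
\]
\end{theorem}
\begin{IEEEproof}
For $x\in[n]$ and a cyclic order $\gamma$ of $[n]\setminus\{x\}$, let $K(x,\gamma)$ consist of the words $xR$ and $Rx$, where $R$ ranges over the $n-1$ strings obtained by opening $\gamma$ at some point. Any two such strings may be written as $UV$ and $VU$, where $V$ may be empty. Any two words of $K(x,\gamma)$ are therefore arrangements of the same pieces $x,U,V$, and are at distance at most two. Hence a code $C$ of distance three meets $K(x,\gamma)$ at most once.

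There are $n(n-2)!$ pairs $(x,\gamma)$. Every word lies in $K(x,\gamma)$ for exactly two of them, one given by its first symbol and one by its last. Thus $2|C|\le n(n-2)!$.
\end{IEEEproof}

Theorems~\ref{thm:dist}, \ref{thm:size} and~\ref{thm:upper}, together with \eqref{eq:kappa}, give our main result.

\begin{corollary}\label{cor:main}
The bounds \eqref{eq:main} hold for all $n\ge3$, and for $n\ge8$,
\[
\frac{253}{720}\le\frac{C_B(n,3)}{(n-1)!}\le\frac{n}{2(n-1)}.
\]
In particular, $C_B(n,3)=\Theta((n-1)!)$, and the least redundancy of a code of distance three lies between $\log_2(n-1)+1$ and $\log_2 n+\log_2 3$.
\end{corollary}

By Lemma~\ref{lem:close}, a ball of radius two has $n+3\binom{n-1}{2}$ elements. The Gilbert--Varshamov bound thus guarantees redundancy $2\log_2 n+O(1)$, and the improvement in \cite{XZG} lowers this by $\log_2\log_2 n-O(1)$. Corollary~\ref{cor:main} improves the latter bound on the code size by a factor of order $n/\log n$. The two bounds of the corollary are asymptotically within a factor of $1.43$ of each other.

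\section{Decoding Algorithm}\label{sec:dec}

Suppose that a word of $C(\varphi,\varepsilon)$ is cut at no more than two places, and that the decoder receives the pieces in an unknown order. It proceeds as follows.

\emph{Step 1:} Form the at most six concatenations of the pieces, and discard those which violate (a).

\emph{Step 2:} For each remaining word $\pi$, decompose $\tau_\pi$ into cycles, and discard $\pi$ if it violates (b).

\emph{Step 3:} Output the remaining word which satisfies (c).

In the last step, parity chooses between candidates whose auxiliary words differ by an odd permutation. Yehezkeally and Schwartz \cite{YS} use parity in this role when decoding limited-magnitude errors.

\begin{theorem}
The decoder returns the transmitted codeword in $O(n)$ operations on integers of $O(\log n)$ bits.
\end{theorem}
\begin{IEEEproof}
The transmitted word is one of the concatenations, and it passes all three tests. Any two concatenations are at distance at most two, so by Theorem~\ref{thm:dist} no other one does.

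Computing $\tau_\pi$ takes $O(n)$ operations. Scanning the symbols in increasing order, and tracing a cycle from each unvisited symbol, produces the cycles starting from their least entries and sorted by those entries. A stable bucket sort by length then allows us to check (b) and to write down $w(\tau_\pi,\pi(n))$. The sign of this word is found by counting its cycles. Each of these tasks takes $O(n)$ operations.
\end{IEEEproof}

\begin{example}
Let $n=5$, $\varphi(x)\equiv x-1\pmod5$ and $\varepsilon=+1$, and suppose that the pieces are $[2,3]$, $[5]$ and $[4,1]$. Step~1 leaves
\[
\pi=[2,3,5,4,1]\quad\text{and}\quad\pi'=[4,1,5,2,3].
\]
Their pointed permutations are $(\tau,1)$ and $(\tau',3)$ of Example~\ref{ex:aux}, so both survive Step~2. Their signs are $+1$ and $-1$, and the decoder outputs $\pi$.
\end{example}

\section{Additive Checksums}\label{sec:sums}

The algebraic constructions of \cite{YSD,XZG} compute a checksum of the set of adjacencies, show that it separates all nearby words, and keep a largest level set. We now show why the pigeonhole principle, applied to such a checksum, guarantees only $O(n!/n^2)$ codewords at distance three.

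An \emph{additive checksum} over a finite abelian group $G$ is a function
\[
h(\pi)=\sum_{(u,v)\in A(\pi)}\omega(u,v),
\]
with arbitrary weights $\omega(u,v)\in G$. Up to an additive constant, this form includes any function of the first symbol plus any function of the last.

\begin{theorem}\label{thm:sums}
Let $n\ge6$ and $m=\lfloor n/2\rfloor$. If $h(\pi)\ne h(\pi')$ whenever $1\le d_B(\pi,\pi')\le2$, then
\[
|G|\ge\frac{m(m-2)}{2}.
\]
\end{theorem}
\begin{IEEEproof}
Take disjoint $P,Q\subseteq[n]$ of size $m$, and partition $P\times Q$ into classes according to the value of $\omega$.

Suppose that $(a,z)$ and $(\ell,x)$ lie in one class, with $a\ne\ell$ and $z\ne x$. Let $X=[x,a]$, and let $Z$ list the other symbols, starting with $z$ and ending with $\ell$. Then $h(XZ)=h(ZX)$, a contradiction. Any two members of a class thus share a coordinate. It follows that each class lies in a row $\{a\}\times Q$ or in a column $P\times\{y\}$.

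Call a class \emph{large} if it has at least three members. Suppose that $(a,y)$ and $(a,z)$, with $y\ne z$, belong to large classes lying in columns. We can then choose distinct $\ell,b\in P\setminus\{a\}$ with
\[
\omega(\ell,y)=\omega(a,y),\qquad\omega(b,z)=\omega(a,z).
\]
Let $Y=[y,b]$ and $Z=[z,\ell]$, and let $X$ list the other symbols, ending with $a$. Then $h(XYZ)=h(XZY)$, again a contradiction. Hence the large classes lying in columns together contain at most one pair from each row, and so at most $m$ pairs. Reversing all words gives the same bound for the large classes lying in rows.

At least $m^2-2m$ pairs therefore lie in classes of size at most two, and the claim follows.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We have shown that $C_B(n,3)=\Theta((n-1)!)$, and have determined the optimal redundancy to within about half a bit for large $n$. The codes are defined by one equation between the end symbols, a mild condition on cycles, and one sign, and they can be decoded in linear time.

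Several questions remain. We do not know whether $C_B(n,3)/(n-1)!$ tends to $1/2$, as Theorem~\ref{thm:upper} would permit. Nor do we have an efficient procedure for ranking and unranking the codewords. Finally, the order of magnitude of $C_B(n,d)$ remains open for fixed $d\ge4$. Three cuts can exchange two interior pieces while leaving both ends in place, so those distances call for a further idea.

\end{document}
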